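\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\KR}{K_{\Rr}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\Sf}{\mathfrak{S}}
\newcommand{\1}{\mathbf{1}}

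\begin{document}
\title[Prime values of incomplete norm forms]{A short proof of Maynard's theorem on prime values of incomplete norm forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maynard proved an asymptotic formula for the prime values of the norm form $N(x_1+x_2\omega+\dots+x_{n-k}\omega^{n-k-1})$, where $\omega$ is an algebraic integer of degree $n\ge 4k$. We give a short proof, which treats all fields at once, includes the case $n=4k$ and is effective.

A positivity argument reduces the Type II estimate to a mean square of Type I sums, and Poisson summation bounds this mean square. The only information needed about primes is Hecke's equidistribution theorem for a fixed modulus.
\end{abstract}
\maketitle

\section{Introduction}

The conjecture of Bateman and Horn \cite{BH} predicts how often an irreducible polynomial takes prime values. In one variable it is open in every degree above one. With more variables there has been progress for some polynomials whose values are still sparse, beginning with the theorems of Friedlander and Iwaniec \cite{FI} on $X^2+Y^4$ and of Heath-Brown \cite{HB} on $X^3+2Y^3$ (see also \cite{HBL,HBM}). These polynomials are norm forms restricted to thin sets of algebraic integers. Maynard \cite[Theorem 1.1]{M} found examples in every degree $n\ge4$, by setting up to a quarter of the coordinates in a norm form equal to zero. Our aim is to give a short proof of his result.

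\begin{thrm}[Maynard]\label{thrm:Main}
Let $\omega$ be a root of a monic irreducible polynomial $f\in\Zz[t]$ of degree $n$, let $K=\Qq(\omega)$, and let $k$ be a positive integer with $n\ge4k$. Write
\[
N_K(\mathbf a)=N_{K/\Qq}(a_1+a_2\omega+\dots+a_{n-k}\omega^{n-k-1}),
\]
and let $\nu(p)$ be the number of zeros of $N_K$ in $(\Zz/p\Zz)^{n-k}$. Then, as $X\to\infty$,
\[
\#\{\mathbf a\in\Zz^{n-k}\cap[1,X]^{n-k}:\ |N_K(\mathbf a)|\text{ is prime}\}=(\Sf+o(1))\frac{X^{n-k}}{n\log X},
\]
where
\[
\Sf=\prod_p\Bigl(1-\frac{\nu(p)}{p^{n-k}}\Bigr)\Bigl(1-\frac1p\Bigr)^{-1}.
\]
The rate of convergence depends only on $\omega$ and is effectively computable.
\end{thrm}

The constant $\Sf$ corresponds to counting primes of either sign. The proof also counts the positive prime values alone, for which $\Sf$ is multiplied by the measure of the part of $[0,1]^{n-k}$ where $N_K>0$.

Most of \cite{M} is devoted to a Type II estimate. The dispersion method leads there to lattices of rank $n-2k$ indexed by pairs of algebraic integers, and their points are counted asymptotically. One must then show that these lattices are rarely skewed, and that their determinants are rarely small for either Archimedean or $p$-adic reasons \cite[\S\S10--11]{M}. Cancellation in the main term comes from a prime ideal theorem which is uniform in the Hecke character, so a possible Siegel zero is carried through the argument \cite[\S\S6--9]{M}. This is done for $K=\Qq(\sqrt[n]{\theta})$, and the changes for other fields are described in \cite[\S12]{M}.

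The present proof differs in three main respects.
\begin{enumerate}
\item After Cauchy--Schwarz our kernel is non-negative, so the unknown coefficients can be replaced by a Gaussian. We never count points asymptotically in the lattices of rank $n-2k$, and we need to know nothing about their determinants or successive minima.
\item The algebraic input is that a product of polynomials in $\omega$ of total degree less than $n$ needs no reduction modulo $f$. This takes the place of the algebraic geometry in \cite{M}, and works for every $f$.
\item Our Type II estimate loses no logarithms. We can therefore compare with a set defined by a fixed modulus and a fixed region, and Siegel zeros play no part.
\end{enumerate}
The Type II estimate (Proposition \ref{prpstn:TypeII}) holds for every field when $n>3k$, in the range which \cite{M} obtains for pure fields. We do not reprove the supplementary lower bound \cite[Theorem 1.2]{M} for pure fields with $n\ge22k/7$, which also requires a computer-assisted sieve decomposition.

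Several ideas are borrowed. The division into Type I and Type II sums, their ranges, and the use of the divisor bound in Lemma \ref{lmm:Level} follow \cite{HB,M}. The descent in Lemma \ref{lmm:Descent} is a simplified form of the induction in \cite[Lemma 11.4]{M}. The positivity argument is an instance of the classical majorant principle for exponential sums \cite[Chapter 7]{Mo}. We compare two sequences as in Harman's sieve \cite{Ha}, and our model is a form of the $W$-trick \cite{GT}. A preliminary sieve followed by the removal of short ranges is used by Duke, Friedlander and Iwaniec \cite{DFI}, and the use of a sieve majorant to recover logarithms is familiar from the work of Ramar\'e \cite{Ra}.

\section{Outline of the proof}

This section is only motivation, and it ignores units and ideal classes. Let $L$ be the $\Zz$-span of $1,\omega,\dots,\omega^{n-k-1}$. We compare the elements of $L$ of size $X$ with those integers of $K$ which lie in $L$ modulo $Q!$ and within about $X/Q^2$ of the real span of $L$. Here $Q$ is a large constant, so the second set has positive density and Hecke's theorem counts its primes. Vaughan's identity reduces the comparison to Type I sums, which are routine, and Type II sums.

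The indicator function of $L$ is an integral of additive characters over a compact group of dimension $k$, and the model accounts for the major arcs. The Type II sums therefore have the shape
\[
T=\sum_{|\alpha|\ll A}\ \sum_{|\beta|\ll B}a_\alpha b_\beta\Delta(\alpha\beta),\qquad \Delta(\gamma)=\int_{\mf}e(\theta\gamma)\,d\theta,\qquad AB=X,
\]
where $\mf$ denotes the minor arcs. We apply Cauchy--Schwarz in $\alpha$ with a Gaussian weight $G(\alpha/A)$. The coefficient of $b_{\beta_1}\overline{b_{\beta_2}}$ is then
\[
\int_\mf\int_\mf\sum_\alpha G(\alpha/A)\,e\bigl(\alpha(\theta_1\beta_1-\theta_2\beta_2)\bigr)\,d\theta_1\,d\theta_2,
\]
which is non-negative by Poisson summation. So we may replace $b_\beta$ by $G(\beta/B)$ and reassemble the square, to obtain
\[
|T|^2\ll A^n\sum_\alpha G(\alpha/A)\Bigl|\sum_\beta G(\beta/B)\Delta(\alpha\beta)\Bigr|^2 .
\]
No arithmetic coefficients remain. The term $\alpha=0$ is acceptable when $B^n\le X^{n-2k-\epsilon}$. For $\alpha\ne0$ the inner sum is at most an explicit term, which is small on average, plus the error in counting the $\beta$ with $\alpha\beta\in L$. A short descent shows that this error is small in mean square when $B^n\ge X^{k+\epsilon}$.

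This saves only a power of the constant $Q$, so we cannot afford to lose logarithms. For that reason we work with ideals free of small prime factors, and we insert sieve weights in the argument above.

\section{Notation}

We put $m=n-k$ and $L=\Zz+\Zz\omega+\dots+\Zz\omega^{m-1}$. We write $\Oc$ for the ring of integers of $K$, $N$ for the norm, and $\kappa_K$ for the residue of $\zeta_K$ at $1$. The $n$ embeddings $\sigma:K\to\mathbb C$ extend to $\KR=K\otimes\Rr$, and for $u\in\KR$ we put
\[
|u|^2=\sum_\sigma|\sigma u|^2,\qquad G(u)=\exp(-\pi|u|^2),\qquad e(u)=\exp(2\pi i\Tr u).
\]
Thus $|uv|\le|u||v|$. The dual of a fractional ideal $\cf$ under the trace is $\cf^*=\cf^{-1}\Oc^*$. A lattice $\Gamma\subset\KR$ may have any positive rank. Its covolume in its real span is $\det\Gamma$, and $I_\Gamma(F)$ is the integral of $F$ over that span divided by $\det\Gamma$.

The functions $\Lambda,\mu,\tau$ and the convolution $*$ are those on non-zero ideals of $\Oc$. We evaluate them at an element $\gamma$ through the ideal $(\gamma)$, omitting $\gamma=0$. The \emph{divisor bound} refers to two standard facts, valid for all $\eta>0$. First, $\tau(\af)\ll_\eta N(\af)^\eta$. Second, a non-zero element of a fixed fractional ideal has $O_\eta(Y^\eta)$ associates of length at most $Y$, for $Y\ge1$.

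There are three parameters: a real $s\ge10n$, a real $\epsilon\in(0,1/4]$ and an integer $Q\ge2$. We take $X$ large in terms of all three, and $o(1)$ refers to $X\to\infty$ with them fixed. We put
\[
Z=X^{1/s^2},
\]
and call an ideal or an element of $\Oc$ \emph{rough} if its norm has no prime factor less than $Z$. The zero ideal has norm $0$, is divisible by every ideal, and is not rough.

Implied constants may depend on $\omega$, on the smooth functions $F,\psi$ of Section \ref{sec:Initial}, and on any ideal described as fixed. Other dependence is shown by subscripts. All constants and all rates of convergence are effective.

\section{Basic Estimates}

For a lattice $\Gamma$ of rank $\ell$, and for $Y>0$ and $u\in\KR$, we define
\[
\Theta_\Gamma(Y;u)=\sum_{\gamma\in\Gamma}G(\gamma/Y)e(u\gamma),\qquad
\Theta_\Gamma(Y)=\Theta_\Gamma(Y;0),\qquad
E_\Gamma(Y)=\Theta_\Gamma(Y)-\frac{Y^\ell}{\det\Gamma}.
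\]
For a fractional ideal $\cf$, Poisson summation gives
\begin{equation}\label{eq:Poisson}
\Theta_\cf(Y;u)=\frac{Y^n}{\det\cf}\sum_{\xi\in\cf^*}G\bigl(Y(u-\xi)\bigr)>0.
\end{equation}

\begin{lmm}[Change of scale]\label{lmm:Scale}
Let $\Gamma$ have rank $\ell$, and let $0<Y\le Y'$. Then
\begin{enumerate}[label=(\roman*)]
\item $\Theta_\Gamma(Y')\le(Y'/Y)^\ell\,\Theta_\Gamma(Y)$;
\item $0\le E_\Gamma(Y')\le2(Y'/Y)^{\ell-1}\Theta_\Gamma(Y)$;
\item for any smooth compactly supported function $F$,
\[
\sum_{\gamma\in\Gamma}F(\gamma/Y')=(Y')^\ell I_\Gamma(F)+O\bigl((Y'/Y)^{\ell-1}\Theta_\Gamma(Y)\bigr),
\]
with a constant depending only on $F$ and the span of $\Gamma$.
\end{enumerate}
\end{lmm}

\begin{proof}
Let $\Gamma^\vee$ be the Euclidean dual of $\Gamma$ in its span. By Poisson summation,
\[
\Theta_\Gamma(Y)=\frac{Y^\ell}{\det\Gamma}\sum_{\xi\in\Gamma^\vee}G(Y\xi),
\]
and $E_\Gamma(Y)$ is the contribution of $\xi\ne0$. The sum over $\xi$ decreases with $Y$, which gives (i), as in \cite{Ba}. Put $h=\lfloor Y'/Y\rfloor\ge Y'/2Y$. By monotonicity,
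\[
h\sum_{j\ge1}G(jY'\xi)\le h\sum_{j\ge1}G(jhY\xi)\le\sum_{j\ge1}G(jY\xi).
\]
Summing over primitive $\xi\in\Gamma^\vee$ gives (ii). For (iii), the Fourier transform of $F$ on the span of $\Gamma$ is $\ll(1+|\xi|)^{-\ell-1}\ll\int_0^1t^\ell G(t\xi)\,dt$. Hence, by Poisson summation, the error is $\ll\int_0^1E_\Gamma(tY')\,dt$. We use (ii) when $tY'\ge Y$, and $E_\Gamma(tY')\le\Theta_\Gamma(tY')\le\Theta_\Gamma(Y)$ otherwise.
\end{proof}

\begin{lmm}[Non-zero elements of an ideal]\label{lmm:Ideal}
Uniformly in fractional ideals $\cf$ and $v\in\KR^\times$,
\[
\sum_{0\ne\alpha\in\cf}G(v\alpha)\ll\frac1{|N(v)|N(\cf)}.
\]
\end{lmm}

\begin{proof}
Put $\lambda=(|N(v)|N(\cf))^{1/n}$. For $0\neq\alpha\in\cf$ we have $|v\alpha|\ge|N(v\alpha)|^{1/n}\ge\lambda$, so the points of $v\cf$ are $\lambda$-separated. For every $Y>0$ there are therefore at most $(3Y/\lambda)^n$ non-zero points of length at most $Y$. The claim follows by partial summation.
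\end{proof}

We quote three classical results.

\begin{lmm}[Hecke's theorem]\label{lmm:Hecke}
Fix an integer $M\ge1$, a class $c\in(\Oc/M\Oc)^\times$ and a smooth compactly supported function $F$ on $\KR$. Then
\[
\sum_{\gamma\equiv c\ (\mathrm{mod}\ M)}\Lambda(\gamma)F(\gamma/X)=\frac{I_\Oc(F)+o(1)}{\kappa_K\,\#(\Oc/M\Oc)^\times}X^n.
\]
\end{lmm}

This goes back to Hecke \cite{He} and Mitsui \cite{Mi}. The version for convex bodies is in \cite[\S1.2 and \S3.1]{Ka}, and ours follows on approximating $F$ by step functions. Since $M$ is fixed, Siegel's theorem is not needed and the result is effective.

\begin{lmm}[Mertens' theorem {\cite{GL,Ro}}]\label{lmm:Mertens}
As $y\to\infty$,
\[
\prod_{p<y}\prod_{\pf\mid p}\Bigl(1-\frac1{N(\pf)}\Bigr)\sim\frac1{\kappa_K}\prod_{p<y}\Bigl(1-\frac1p\Bigr)\asymp\frac1{\log y}.
\]
\end{lmm}

\begin{lmm}[Fundamental lemma {\cite[Lemma 6.8]{Opera}}]\label{lmm:Fundamental}
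Let $P$ be a product of distinct primes less than $Z$. There are $\lambda_d^\pm\in[-1,1]$, supported on divisors $d\le Z^s$ of $P$, such that
\[
\sum_{d\mid l}\lambda_d^-\le\1_{(l,P)=1}\le\sum_{d\mid l}\lambda_d^+\qquad(l\in\Zz),
\]
and with the following property. If $g$ is multiplicative, $0\le g(p)<1$, and $\prod_{y\le p<y'}(1-g(p))^{-1}\le C(\log y'/\log y)^n$ for all $2\le y<y'$, then
\[
\sum_d\lambda_d^\pm g(d)=\bigl(1+O_C(e^{-s})\bigr)\prod_{p\mid P}(1-g(p)).
\]
\end{lmm}

\section{Initial Manipulations}\label{sec:Initial}

In this section we construct the model for $L$, count its primes, and reduce Theorem \ref{thrm:Main} to a comparison between the two.

\subsection{The dual group}
Let
\[
L^\perp=\{\theta\in\KR:\Tr(\theta L)\subseteq\Zz\},\qquad W=\{z\in\KR:\Tr(zL)=0\},\qquad \Tt=L^\perp/\Oc^*.
\]
Then $\Tt$ is the group of characters $\gamma\mapsto e(\theta\gamma)$ of $\Oc/L$. Choose a basis $w_1,\dots,w_n$ of $\Oc$ and positive integers $d_i$ such that $d_1w_1,\dots,d_mw_m$ is a basis of $L$. The coordinates $\Tr(\theta w_i)$ identify $W$ with $\Rr^k$ and $\Tt$ with $\prod_{i\le m}(d_i^{-1}\Zz/\Zz)\times(\Rr/\Zz)^k$. We give $\Tt$ its Haar probability measure, and $W$ the Lebesgue measure divided by $d_1\cdots d_m$, so that $W\to\Tt$ locally preserves measure. Orthogonality and Fourier inversion in these coordinates give
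\begin{equation}\label{eq:Inversion}
\int_\Tt e(\theta\gamma)\,d\theta=\1_L(\gamma)\quad(\gamma\in\Oc),\qquad \int_WI_\Oc\bigl(F\cdot e(z\,\cdot)\bigr)\,dz=I_L(F)
\end{equation}
for smooth compactly supported $F$.

The letter $r$ always denotes a torsion point of $\Tt$. We write $q_r$ for its order and $\qf_r=\{\gamma\in\Oc:\gamma r\in\Oc^*\}$ for its denominator. Thus the character $r$ is trivial on an ideal $\af$ exactly when $\qf_r\mid\af$, and $q_r$ divides $N(\qf_r)$. There are $O(q^k)$ points $r$ with $q_r\mid q$.

By Euler's formula \cite[Chapter III, \S6]{Se}, if $x$ is a polynomial of degree less than $n$ then $\Tr(x(\omega)/f'(\omega))$ is its coefficient of $t^{n-1}$. Hence the dual of $\Zz[\omega]$ is $\Zz[\omega]^*=f'(\omega)^{-1}\Zz[\omega]$, and on comparing dimensions we find that
\begin{equation}\label{eq:W}
W=\{h(\omega)/f'(\omega):\ h\in\Rr[t],\ \deg h<k\}.
\end{equation}

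\begin{lmm}[Frequencies have large norm]\label{lmm:Frequencies}
For all torsion points $r$ and all $z\in W$,
\[
N(\qf_r)\gg q_r^{m+1},\qquad \prod_\sigma(1+|\sigma z|)\gg(1+|z|)^{m+1}.
\]
\end{lmm}

\begin{proof}
Lift $r$ to $K\cap L^\perp$. Since $L$ is a direct summand of $\Zz[\omega]$, this lift lies in $\Zz[\omega]^*+(W\cap K)$. So $r\equiv h(\omega)/(qf'(\omega))$ modulo $\Zz[\omega]^*$, where $h\in\Zz[t]$ has degree less than $k$ and content coprime to $q\geq1$. In particular $q_r\le q\,[\Zz[\omega]^*:\Oc^*]\ll q$. Suppose that $x\in\Zz[t]$ has degree at most $m$ and that $x(\omega)\in\qf_r$. Then $x(\omega)h(\omega)\in q\Zz[\omega]$. As $\deg(xh)<n$, this means that $q\mid xh$ in $\Zz[t]$, and so $q\mid x$ by Gauss's lemma. Thus $\Oc/\qf_r$ has at least $q^{m+1}$ elements.

For the second bound write $z=h(\omega)/f'(\omega)$ as in \eqref{eq:W}. By Lagrange interpolation, the coefficients of $h$ are bounded in terms of its values at any $k$ conjugates of $\omega$. Hence $|\sigma z|\gg|z|$ for all but at most $k-1$ of the $n$ embeddings.
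\end{proof}

\subsection{Local densities}
Let $H$ be a group with $L\subseteq H\subseteq\Oc$. We put $g_H(\af)=[H:H\cap\af]^{-1}$, which is multiplicative on ideals with coprime norms. Let $V_H(p)$ be the proportion of units in the image of $H$ in $\Oc/p\Oc$, and let $V_H=\prod_{p<Z}V_H(p)$. For example,
\[
V_L(p)=1-\frac{\nu(p)}{p^m},\qquad V_\Oc(p)=\prod_{\pf\mid p}\Bigl(1-\frac1{N(\pf)}\Bigr).
\]

\begin{lmm}[Local densities]\label{lmm:Local}
Uniformly in $H$, we have
\begin{enumerate}[label=(\roman*)]
\item $0\le N(\af)g_H(\af)-1\le\#\{r\ne0:\qf_r\mid\af\}$;
\item $V_H(p)\ge\max(p^{-n},1-n/p)$ and $V_H(p)=V_\Oc(p)(1+O(p^{-2}))$.
\end{enumerate}
\end{lmm}

\begin{proof}
We have $N(\af)g_H(\af)=[\Oc:H+\af]\le[\Oc:L+\af]$, and the last index is the number of $r$ with $\qf_r\mid\af$. This gives (i). Since $1\in H$, we have $V_H(p)\ge p^{-n}$, and $g_H(\pf)\le1/p$ for each of the at most $n$ primes $\pf\mid p$. This gives the lower bound in (ii). Finally $V_H(p)=\sum_{\ef\mid p}\mu(\ef)g_H(\ef)$, so (i) and Lemma \ref{lmm:Frequencies} show that
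\[
V_H(p)-V_\Oc(p)\ll\sum_{q_r=p}N(\qf_r)^{-1}\ll p^{k-m-1}\le p^{-2}.\qedhere
\]
\end{proof}

Let $L_Q=L+Q!\,\Oc$. Then $V_{L_Q}(p)$ equals $V_L(p)$ for $p\le Q$ and $V_\Oc(p)$ for $p>Q$. Lemmas \ref{lmm:Mertens} and \ref{lmm:Local} show that $\Sf$ converges to a positive limit, and that
\begin{equation}\label{eq:Products}
V_L\ll\frac{s^2}{\log X},\qquad V_{L_Q}=V_L\bigl(1+O(Q^{-1})\bigr),\qquad \frac1{\kappa_K}\prod_{p\le Q}\frac{V_L(p)}{V_\Oc(p)}=\Sf+O(Q^{-1}).
\end{equation}

\subsection{The two sequences}
Fix a smooth compactly supported function $F\ge0$ on $\KR$. Fix also a function $\psi$ on $W$ with $\psi(0)=1$ which is the additive convolution of a smooth, real, even function supported in $|z|\le1/2$ with itself. Then $|\psi|\le1$, and
\[
\Psi(u)=\int_W\psi(z/Q^2)e(zu)\,dz\ge0\qquad(u\in\KR).
\]
Define $\phi$ on $\Tt$ by $\phi(r+z)=\psi(Xz/Q^2)$ when $q_r\mid Q!$, $z\in W$ and $|z|\le Q^2/X$, and by $\phi=0$ elsewhere. This is unambiguous for large $X$. For $\gamma\in\Oc$ we put
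\[
\Ac(\gamma)=F(\gamma/X)\1_L(\gamma),\qquad \Bc(\gamma)=F(\gamma/X)\int_\Tt\phi(\theta)e(\theta\gamma)\,d\theta .
\]
The $r$ with $q_r\mid Q!$ are the characters of $\Oc/L_Q$, so
\begin{equation}\label{eq:B}
\Bc(\gamma)=X^{-k}\,[\Oc:L_Q]\,\1_{L_Q}(\gamma)\,(F\Psi)(\gamma/X)\ge0.
\end{equation}
Since $\psi(z/Q^2)=1+O(|z|/Q^2)$, we see from \eqref{eq:Inversion} that
\begin{equation}\label{eq:Mass}
[\Oc:L_Q]\,I_{L_Q}(F\Psi)=I_\Oc(F\Psi)=I_L(F)+O(Q^{-2}).
\end{equation}

\begin{lmm}[Primes in the model]\label{lmm:Model}
We have
\[
\sum_\gamma\Lambda(\gamma)\Bc(\gamma)=\bigl(\Sf I_L(F)+O(Q^{-1})+o(1)\bigr)X^m.
\]
\end{lmm}

\begin{proof}
Let $M=Q!$. There are $M^n\prod_{p\le Q}V_\Oc(p)$ invertible classes in $\Oc/M\Oc$, of which $M^n[\Oc:L_Q]^{-1}\prod_{p\le Q}V_L(p)$ lie in $L_Q$. We apply Lemma \ref{lmm:Hecke} to each of the latter with the function $F\Psi$, and use \eqref{eq:Products}, \eqref{eq:B} and \eqref{eq:Mass}.
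\end{proof}

Call $\gamma\in\Oc$ \emph{exceptional} if $|N(\gamma)|\le X^n(\log X)^{-2n}$, or if $\Lambda(\gamma)\ne0$ but $|N(\gamma)|$ is not prime.

\begin{lmm}[Exceptional elements]\label{lmm:Exceptional}
The sum of $\Ac(\gamma)+\Bc(\gamma)$ over exceptional $\gamma$ is $O_Q(X^m(\log X)^{-2})$.
\end{lmm}

\begin{proof}
An element of the first kind has $|\sigma\gamma|\le X(\log X)^{-2}$ for some $\sigma$, so each coset of $\Zz$ contains $O(X(\log X)^{-2})$ of them. The supports of $\Ac$ and $\Bc$ meet $O(X^{m-1})$ and $O(X^{n-1})$ cosets respectively, while $\Ac\ll1$ and $\Bc\ll_QX^{-k}$. The elements of the second kind with $|\gamma|\ll X$ generate $O(X^{n/2})$ ideals. By the divisor bound they are negligible, since $n/2<m$.
\end{proof}

\begin{prpstn}[Comparison]\label{prpstn:Comparison}
Let $n\ge4k$ and $\eta>0$. If $Q$ is large in terms of $\eta$, and $X$ is large in terms of $\eta$ and $Q$, then
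\[
\Bigl|\sum_\gamma\Lambda(\gamma)\bigl(\Ac(\gamma)-\Bc(\gamma)\bigr)\Bigr|\le\eta X^m.
\]
\end{prpstn}

\begin{proof}[Proof of Theorem \ref{thrm:Main} assuming Proposition \ref{prpstn:Comparison}]
The proposition and Lemma \ref{lmm:Model} give $\sum_\gamma\Lambda(\gamma)\Ac(\gamma)=(\Sf I_L(F)+o(1))X^m$. If $\gamma$ is not exceptional and $|\gamma|\ll X$, then $\Lambda(\gamma)$ is $(n+o(1))\log X$ when $|N(\gamma)|$ is prime, and is $0$ otherwise. Hence, by Lemma \ref{lmm:Exceptional},
\[
\sum_{\substack{\gamma\in L\\ |N(\gamma)|\text{ prime}}}F(\gamma/X)=\bigl(\Sf I_L(F)+o(1)\bigr)\frac{X^m}{n\log X}.
\]
The basis $1,\dots,\omega^{m-1}$ identifies the span of $L$ with $\Rr^m$, and $I_L$ with the Lebesgue integral. We finish by approximating the indicator function of $(0,1]^m$ from above and below by functions $F$. The same can be done for the part of this cube where $N_K>0$, since its boundary has measure zero. For a given accuracy we choose $F$, then the parameters, and then a lower bound for $X$, and each choice is effective.
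\end{proof}

\section{Sieve Decomposition}

We deduce Proposition \ref{prpstn:Comparison} from the following two estimates. For $\Cc\in\{\Ac,\Bc\}$, let $S(\Cc,\df)$ be the sum of $\Cc(\gamma)$ over rough $\gamma\in\df$.

\begin{prpstn}[Type I estimate]\label{prpstn:TypeI}
Let $n\ge4k$ and $\Cc\in\{\Ac,\Bc\}$. For rough $\df$ with $N(\df)\le X^{2n/3}$ we have
\[
S(\Cc,\df)=\frac{V_LX^m}{N(\df)}\bigl(I_L(F)+O(e^{-s}+Q^{-1})\bigr)+\mathcal E_\df,
\]
where the sum of $|\mathcal E_\df|$ over all these $\df$ is $O_Q(X^mZ^{-1}\log X)$.
\end{prpstn}

\begin{prpstn}[Type II estimate]\label{prpstn:TypeII}
Let $n>3k$ and $X^{k+\epsilon}\le B^n\le X^{n-2k-\epsilon}$. Let $a,b$ be functions supported on rough ideals with $|a|,|b|\le1$, and suppose that $b(\bfr)=0$ unless $B^n\le N(\bfr)\le2B^n$. Then
\[
\sum_\gamma(a*b)(\gamma)\bigl(\Ac(\gamma)-\Bc(\gamma)\bigr)\ll_{s,\epsilon}\frac{X^m}{Q^{1/3}(\log X)^2}.
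\]
\end{prpstn}

\begin{proof}[Proof of Proposition \ref{prpstn:Comparison} assuming Propositions \ref{prpstn:TypeI} and \ref{prpstn:TypeII}]
An element with $\Lambda(\gamma)\ne0$ which is not rough is exceptional, so by Lemma \ref{lmm:Exceptional} we may restrict to rough $\gamma$. These have $\tau(\gamma)\ll_s1$ when $|\gamma|\ll X$, and all their divisors are rough.

Let the subscripts $\le$ and $>$ denote restriction to norms at most, and greater than, $X^{n/3}$. Vaughan's identity \cite{Va} states that
\[
\Lambda=\Lambda_\le+\mu_\le*\log N-\mu_\le*\Lambda_\le*1+\mu_>*1*\Lambda_>.
\]
Put $a=\mu_>*1$, $b=\Lambda_>$ and $c(\df)=\mu_\le(\df)\log(X^n/N(\df))-(\mu_\le*\Lambda_\le)(\df)$. Then
\[
\Lambda(\gamma)=(c*1)(\gamma)+(a*b)(\gamma)+\Bigl(\Lambda_\le(\gamma)+(\mu_\le*1)(\gamma)\log\frac{|N(\gamma)|}{X^n}\Bigr).
\]
The last bracket is $O_s(\log X)$, and it is $O_s(\log\log X)$ unless $\gamma$ is exceptional. It contributes $o(X^m)$, by Lemma \ref{lmm:Exceptional} and Proposition \ref{prpstn:TypeI} with $\df=\Oc$.

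The function $c$ is $O(\log X)$ and is supported on $N(\df)\le X^{2n/3}$. The sum of $1/N(\df)$ over such rough $\df$ is at most $\prod_{Z\le p\le X^n}(1-1/p)^{-n}\ll s^{2n}$. The main terms for $\Ac$ and $\Bc$ in Proposition \ref{prpstn:TypeI} cancel, so by \eqref{eq:Products} the term $c*1$ contributes
\[
\ll\bigl(s^{2n+2}(e^{-s}+Q^{-1})+o(1)\bigr)X^m.
\]

It remains to treat the terms $a(\af)b(\bfr)$ with $\af\bfr=(\gamma)$. Here both ideals are rough with norm greater than $X^{n/3}$, and we have $N(\af\bfr)\ll X^n$, $a(\af)\ll_s1$ and $b(\bfr)\ll\log X$. Since $n\ge4k$,
\[
[X^{n/3},X^{n/2-\epsilon}]\subseteq[X^{k+\epsilon},X^{n-2k-\epsilon}].
\]
For the terms with $N(\bfr)\le X^{n/2-\epsilon}$ we apply Proposition \ref{prpstn:TypeII} to $O(\log X)$ dyadic ranges of $N(\bfr)$. The terms with $N(\bfr)>X^{n/2+2\epsilon}$ have $N(\af)\le X^{n/2-\epsilon}$, and we do the same with $a$ and $b$ interchanged. These two ranges contribute $O_{s,\epsilon}(Q^{-1/3}X^m)$.

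In the remaining range $X^{n/2-\epsilon}<N(\bfr)\le X^{n/2+2\epsilon}$, there are $O_s(1)$ rough ideals of each norm. By Lemma \ref{lmm:Fundamental}, for $Y\ge X$ there are $O_s(Y/\log X)$ integers up to $Y$ with no prime factor less than $Z$. So the sum of $1/N(\bfr)$ over rough $\bfr$ in this range is $O_s(\epsilon)$. Since $\Ac,\Bc\ge0$ and $n/2+2\epsilon\le2n/3$, Proposition \ref{prpstn:TypeI} shows that these terms contribute
\[
\ll_s\log X\sum_\bfr\bigl(S(\Ac,\bfr)+S(\Bc,\bfr)\bigr)\ll_s\epsilon X^m.
\]
Altogether,
\[
X^{-m}\sum_\gamma\Lambda(\gamma)\bigl(\Ac(\gamma)-\Bc(\gamma)\bigr)=O(s^{2n+2}e^{-s})+O_s(\epsilon)+O_{s,\epsilon}(Q^{-1/3})+o(1).
\]
We choose $s$ large, then $\epsilon$ small, and then $Q$ large.
\end{proof}

\section{Type I sums}

In this section we prove Proposition \ref{prpstn:TypeI}. Throughout, $L\subseteq H\subseteq\Oc$.

\begin{lmm}[Level of distribution]\label{lmm:Level}
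Let $H$ have rank $\ell\ge3n/4$, and let $F_1$ be smooth and compactly supported. Then
\[
\sum_{N(\af)\le X^{7n/10}}\Bigl|\sum_{\gamma\in H\cap\af}F_1(\gamma/X)-g_H(\af)X^\ell I_H(F_1)\Bigr|\ll_{H,F_1}X^{\ell-1/20}.
\]
\end{lmm}

\begin{proof}
Define $Y$ by $Y^\ell=X^{7n/10}$, so that $Y\le X^{14/15}$. The lattices $H\cap\af$ all have the same span, so Lemma \ref{lmm:Scale}(iii) bounds the left hand side by a constant times
\[
\Bigl(\frac XY\Bigr)^{\ell-1}\sum_{N(\af)\le Y^\ell}\Theta_{H\cap\af}(Y)\ll\Bigl(\frac XY\Bigr)^{\ell-1}\Bigl(Y^\ell+\sum_{0\ne\gamma\in H}\tau(\gamma)G(\gamma/Y)\Bigr).
\]
By the divisor bound this is $O_{H,\eta}(X^{\ell-1}Y^{1+\eta})$ for every $\eta>0$.
\end{proof}

\begin{lmm}[Sieve weights on ideals]\label{lmm:Weights}
Let $P$ be a product of distinct primes less than $Z$. There are $\lambda_\ef^\pm\in[-1,1]$, supported on ideals $\ef$ dividing some integer $d\mid P$ with $d\le X^{1/s}$, such that for all ideals $\af$ (including zero) and all $H$,
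\[
\sum_{\ef\mid\af}\lambda_\ef^-\le\1_{(N(\af),P)=1}\le\sum_{\ef\mid\af}\lambda_\ef^+,\qquad
\sum_\ef\lambda_\ef^\pm g_H(\ef)=\bigl(1+O(e^{-s})\bigr)\prod_{p\mid P}V_H(p).
\]
\end{lmm}

\begin{proof}
Let $d(\ef)$ be the product of the primes dividing $N(\ef)$. For squarefree $d$,
\[
\1_{d\mid N(\af)}=\prod_{p\mid d}\Bigl(1-\prod_{\pf\mid p}(1-\1_{\pf\mid\af})\Bigr)=\mu_\Qq(d)\sum_{\ef\mid\af,\ d(\ef)=d}\mu(\ef),
\]
where $\mu_\Qq$ is the ordinary M\"obius function. We take $\lambda_\ef^\pm=\mu_\Qq(d(\ef))\mu(\ef)\lambda^\pm_{d(\ef)}$ with the weights of Lemma \ref{lmm:Fundamental}, and the inequalities follow. Now put $\af=(\gamma)$ in the identity and average over $\gamma\in H/dH$. This gives $\sum_\ef\lambda_\ef^\pm g_H(\ef)=\sum_d\lambda_d^\pm g(d)$, where $g(p)=1-V_H(p)$. By Lemma \ref{lmm:Local}(ii), this $g$ satisfies the hypothesis of Lemma \ref{lmm:Fundamental} with $C\ll1$.
\end{proof}

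\begin{proof}[Proof of Proposition \ref{prpstn:TypeI}]
By \eqref{eq:B} and \eqref{eq:Mass}, both sequences have the form $\Cc(\gamma)=X^{m-\ell}F_1(\gamma/X)\1_H(\gamma)$. Here $H\in\{L,L_Q\}$ has rank $\ell$, and $F_1\ge0$ satisfies $I_H(F_1)=I_L(F)+O(Q^{-2})$. We bound $S(\Cc,\df)$ above and below using Lemma \ref{lmm:Weights} with $P=\prod_{p<Z}p$. The norms of $\df$ and $\ef$ are coprime, the product $\df\ef$ determines both factors, and $N(\df\ef)\le X^{2n/3+n/s}\le X^{7n/10}$. Lemma \ref{lmm:Level} therefore gives
\[
S(\Cc,\df)=\bigl(1+O(e^{-s})\bigr)g_H(\df)V_HX^mI_H(F_1)+\mathcal E'_\df,\qquad\sum_\df|\mathcal E'_\df|\ll_QX^{m-1/20}.
\]
If $r\ne0$ and $\qf_r$ divides a rough ideal, then $q_r\ge Z$. Hence, by Lemmas \ref{lmm:Frequencies} and \ref{lmm:Local}(i),
\[
\sum_\df\Bigl|g_H(\df)-\frac1{N(\df)}\Bigr|\ll\sum_{q_r\ge Z}\frac{\log X}{N(\qf_r)}\ll\log X\sum_{q\ge Z}q^{k-m-1}\ll\frac{\log X}Z.
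\]
Together with \eqref{eq:Products}, this proves the proposition.
\end{proof}

It remains to prove Proposition \ref{prpstn:TypeII}. From now on we assume only that $n>3k$, that is, $m\ge2k+1$.

\section{Type II Estimate: Removing the coefficients}

For $R\ge1/2$ we define major and minor arcs by
\[
\Mf(R)=\{r+z\in\Tt:\ q_r\le R,\ z\in W,\ |z|\le R/X\},\qquad\mf(R)=\Tt\setminus\Mf(R).
\]
In particular $\mf(1/2)=\Tt$. For the rest of the paper $\cf$ is a fixed fractional ideal, $\alpha$ runs over $\cf$, and $\beta$ runs over $\cf^{-1}$. In this section and in Section \ref{sec:L2} we assume that
\begin{equation}\label{eq:Range}
AB=X,\qquad X^{k+\epsilon}\le B^n\le X^{n-2k-\epsilon},\qquad 1/2\le R\le(\log X)^6.
\end{equation}
We shall reduce Proposition \ref{prpstn:TypeII} to the following bound, which contains no unknown coefficients.

\begin{prpstn}[Mean square on the minor arcs]\label{prpstn:L2}
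We have
\[
J(R):=\sum_{\alpha}G(\alpha/A)\Bigl(\int_{\mf(R)}\Theta_{\cf^{-1}}(B;\theta\alpha)\,d\theta\Bigr)^2\ll_\epsilon\frac{X^{2m}}{RA^n}.
\]
\end{prpstn}

We first check that a sieve weight acts as a constant at frequencies whose denominators are coprime to the sifting primes. With $P$ and $\lambda_\ef^+$ as in Lemma \ref{lmm:Weights}, put
\[
\rho(\af)=\sum_{\ef\mid\af}\lambda_\ef^+,\qquad\delta=\sum_\ef\frac{\lambda_\ef^+}{N(\ef)}.
\]
Then $\rho\ge0$, $\rho\ge1$ on rough ideals, and $\delta\ge0$ is the mean value of $\rho$ on $\Oc$.

\begin{lmm}[Sieve weights on major arcs]\label{lmm:Transfer}
Let $X^{1/n}\le Y\le X$. Suppose that $|u-\xi_0|\le(\log X)^{20}/Y$, where $q\xi_0\in\cf^*$ for some positive integer $q\le(\log X)^{20}$ coprime to $P$. Then
\[
\sum_{\alpha\in\cf}\rho(\alpha\cf^{-1})G(\alpha/Y)e(u\alpha)=\delta\,\Theta_\cf(Y;u)+O(X^{-10n}).
\]
\end{lmm}

\begin{proof}
The left hand side is $\sum_\ef\lambda_\ef^+\Theta_{\cf\ef}(Y;u)$, a sum of $O(X)$ terms. Let $\ef\mid d$ with $d\mid P$ and $d\le X^{1/s}$, and apply \eqref{eq:Poisson} to $\cf\ef$. Every $\xi\in(\cf\ef)^*$ has $\xi-\xi_0\in(dq)^{-1}\cf^*$, and $Y/dq\ge X^{1/2n}$. So the terms with $\xi\ne\xi_0$ contribute $O(X^{-11n})$. Since $d$ and $q$ are coprime, $\xi_0\in(\cf\ef)^*$ if and only if $\xi_0\in\cf^*$. Comparing with the case $\ef=\Oc$, we obtain $\Theta_{\cf\ef}(Y;u)=\Theta_\cf(Y;u)/N(\ef)+O(X^{-11n})$.
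\end{proof}

\begin{lmm}[Majorant principle]\label{lmm:Majorant}
Let $|a_\alpha|,|b_\beta|\le1$ be supported on $|\alpha|\ll A$ and $|\beta|\ll B$ with $\alpha\cf^{-1}$ and $\beta\cf$ rough. For a measurable set $\nf\subseteq\mf(R)$ and a measurable function $\chi$ with $|\chi|\le1$, put
\[
T=\int_\nf\chi(\theta)\sum_{\alpha,\beta}a_\alpha b_\beta\,e(\theta\alpha\beta)\,d\theta.
\]
Then $|T|^2\ll A^n(J(R)+1)$. If also $\nf\subseteq\Mf(2R)$, then
\[
|T|^2\ll_sA^n\Bigl(\Bigl(\frac{\log4R}{\log X}\Bigr)^4J(R)+1\Bigr).
\]
\end{lmm}

\begin{proof}
We begin with the second bound. Take $P=\prod_{2R<p<Z}p$, so that $\delta\ll\log(4R)/\log Z$ by Lemmas \ref{lmm:Mertens} and \ref{lmm:Weights}. Put
\[
x_\alpha=\rho(\alpha\cf^{-1})G(\alpha/A),\qquad y_\beta=\rho(\beta\cf)G(\beta/B).
\]
These are non-negative, and $|a_\alpha|\ll x_\alpha$, $|b_\beta|\ll y_\beta$. For $\theta,\theta_1,\theta_2\in\nf$, $|\beta_1|,|\beta_2|\ll B$ and $|\alpha'|\le A\log X$ with $\alpha'\in\cf$, Lemma \ref{lmm:Transfer} gives
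\begin{align}
\sum_\alpha x_\alpha e\bigl(\alpha(\theta_1\beta_1-\theta_2\beta_2)\bigr)&=\delta\,\Theta_\cf(A;\theta_1\beta_1-\theta_2\beta_2)+O(X^{-10n}),\label{eq:First}\\
\sum_\beta y_\beta\,e(\theta\alpha'\beta)&=\delta\,\Theta_{\cf^{-1}}(B;\theta\alpha')+O(X^{-10n}).\label{eq:Second}
\end{align}
Indeed, write $\theta_i=r_i+z_i$ and $\theta=r+z$ as in the definition of $\Mf(2R)$. For \eqref{eq:First} we take $\xi_0=r_1\beta_1-r_2\beta_2$ and $q=q_{r_1}q_{r_2}$. For \eqref{eq:Second} we take $\xi_0=r\alpha'$ and $q=q_r$, with $\cf^{-1}$ in place of $\cf$. In both cases all prime factors of $q$ are at most $2R$. The same lemma with $u=0$ gives $\sum_\alpha x_\alpha\ll\delta A^n$ and $\sum_\beta y_\beta\ll B^n$.

By Cauchy--Schwarz, $|T|^2\ll\delta A^nT_1$, where
\[
T_1=\sum_\alpha x_\alpha\Bigl|\int_\nf\chi(\theta)\sum_\beta b_\beta\,e(\theta\alpha\beta)\,d\theta\Bigr|^2.
\]
We expand the square and sum over $\alpha$ using \eqref{eq:First}. Since $\Theta_\cf$ is positive by \eqref{eq:Poisson}, we may then replace $\chi$ by $1$ and $b_\beta$ by $y_\beta$. Thus
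\begin{align*}
T_1&\ll\delta\sum_{\beta_1,\beta_2}y_{\beta_1}y_{\beta_2}\int_\nf\int_\nf\Theta_\cf(A;\theta_1\beta_1-\theta_2\beta_2)\,d\theta_1\,d\theta_2+1\\
&=\delta\sum_\alpha G(\alpha/A)\Bigl|\int_\nf\sum_\beta y_\beta\,e(\theta\alpha\beta)\,d\theta\Bigr|^2+1.
\end{align*}
The terms with $|\alpha|>A\log X$ contribute $O(1)$. To the others we apply \eqref{eq:Second}, and then we use the positivity of $\Theta_{\cf^{-1}}$ to enlarge $\nf$ to $\mf(R)$. This gives $T_1\ll\delta^3J(R)+1$, as required.

For the first bound we repeat the argument with $\rho=1$ and $\delta=1$. In this case \eqref{eq:First} and \eqref{eq:Second} hold on all of $\Tt$ by the definition of $\Theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prpstn:TypeII} assuming Proposition \ref{prpstn:L2}]
We may suppose that $b$ is supported on one ideal class, with a fixed representative $\cf$. By Dirichlet's unit theorem, for each $\bfr$ in the support we can choose one $\beta\in\cf^{-1}$ with $\bfr=\beta\cf$ and $|\sigma\beta|\asymp B$ for all $\sigma$. The elements of $\bfr$ are the $\gamma=\alpha\beta$ with $\alpha\in\cf$, and $(\gamma)\bfr^{-1}=\alpha\cf^{-1}$. By \eqref{eq:Inversion}, the sum to be estimated is
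\[
\int_\Tt(1-\phi(\theta))\sum_{\alpha,\beta}a(\alpha\cf^{-1})\,b(\beta\cf)\,F(\alpha\beta/X)\,e(\theta\alpha\beta)\,d\theta,
\]
where $\beta$ runs over the chosen elements. We may restrict to $0<|\alpha|\ll A=X/B$.

On a bounded set, $(u,v)\mapsto F(uv)$ agrees with a smooth compactly supported function. By Fourier inversion we can therefore write $F(\alpha\beta/X)$ as an integral of $e(\xi_1\alpha/A)e(\xi_2\beta/B)$ against a fixed integrable function of $(\xi_1,\xi_2)$. We absorb these phases into the coefficients. It then suffices to bound
\[
\int_\Tt(1-\phi(\theta))\sum_{\alpha,\beta}a_\alpha b_\beta\,e(\theta\alpha\beta)\,d\theta
\]
with $a_\alpha,b_\beta$ as in Lemma \ref{lmm:Majorant}.

Let $R_0$ be the largest power of $2$ not exceeding $(\log X)^6$. We partition $\Tt$ into $\mf(R_0)$ and the sets $\Mf(2R)\setminus\Mf(R)$ for $R=1/2,1,2,\dots,R_0/2$. We have $|1-\phi|\le2$ everywhere, and $1-\phi\ll1/Q$ on $\Mf(Q)$. Lemma \ref{lmm:Majorant} and Proposition \ref{prpstn:L2} bound the integral by
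\[
\ll_{s,\epsilon}\frac{X^m}{R_0^{1/2}}+\frac{X^m}{(\log X)^2}\sum_{R}\Bigl(\frac1Q+\1_{2R>Q}\Bigr)\frac{(\log4R)^2}{R^{1/2}}\ll\frac{X^m}{Q^{1/3}(\log X)^2}.
\]
Here the terms $+1$ in Lemma \ref{lmm:Majorant} have been absorbed, since $A^n\le X^n$ and $n<2m$.
\end{proof}

\section{Some lattice estimates}

For $0\ne\alpha\in\cf$ and $\beta_1,\beta_2\in\cf^{-1}$ we define
\[
\Gamma_\alpha=\{\beta\in\cf^{-1}:\alpha\beta\in L\},\qquad\Gamma_{\beta_1,\beta_2}=\{\alpha\in\cf:\alpha\beta_1,\alpha\beta_2\in L\}.
\]
The lattice $\Gamma_\alpha$ has rank $m$. Our aim is an upper bound for the second moment of its number of points.

Call $(\beta_1,\beta_2)\in K^2$ \emph{degenerate} if $h_1(\omega)\beta_1=h_2(\omega)\beta_2$ for some $h_1,h_2\in\Qq[t]$ of degree less than $k$, not both zero. This property is unchanged on multiplying the pair by an element of $K^\times$. If the pair is not degenerate, then $\beta_1W+\beta_2W$ has dimension $2k$ by \eqref{eq:W}. Its annihilator under the trace is the span of $\Gamma_{\beta_1,\beta_2}$, which therefore has rank $n-2k$.

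\begin{lmm}[Degenerate pairs]\label{lmm:Degenerate}
For $Y\ge1$ there are $O(Y^m)$ degenerate pairs $(\gamma_1,\gamma_2)\in L^2$ with $|\gamma_1|,|\gamma_2|\le Y$.
\end{lmm}

\begin{proof}
There are $O(Y^m)$ pairs with $\gamma_1\gamma_2=0$. For the others, $h_1$ and $h_2$ are both non-zero. Write $\gamma_i=x_i(\omega)$ with $x_i\in\Zz[t]$ of degree less than $m$. Since $\deg(h_ix_i)<n$, we have $h_1x_1=h_2x_2$ as polynomials. Write $x_i=du_i$, where $d$ is the greatest common divisor of $x_1$ and $x_2$ in $\Zz[t]$. Then $u_1\mid h_2$ and $u_2\mid h_1$ in $\Qq[t]$, so $u_1$ and $u_2$ have degree less than $k$.

Let $\|\cdot\|$ denote the largest absolute value of a coefficient. By compactness, $\|d\|\,\|u_i\|\ll\|du_i\|\ll Y$. Since $d$ has at most $m$ coefficients and $m>2k$, the number of pairs is
\[
\ll\sum_{0<\|d\|\ll Y}\Bigl(\frac Y{\|d\|}\Bigr)^{2k}\ll Y^m.\qedhere
\]
\end{proof}

\begin{lmm}[Second moment]\label{lmm:Descent}
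For $A,B\ge1$ put $\Sigma(A,B)=\sum_{\alpha\ne0}G(\alpha/A)\Theta_{\Gamma_\alpha}(B)^2$. Then for all $A\ge1$ and $\eta>0$,
\[
\Sigma(A,A^{k/m})\ll_\eta A^{n+\eta}.
\]
\end{lmm}

\begin{proof}
Put $U(A)=A^{-n}\Sigma(A,A^{k/m})$ and $B=A^{k/m}$, so that $(AB)^m=A^n$. We regard $\Sigma(A,B)$ as a sum of $G(\alpha/A)G(\beta_1/B)G(\beta_2/B)$ over triples with $\alpha\ne0$ and $\alpha\beta_1,\alpha\beta_2\in L$.

First consider the triples with $(\beta_1,\beta_2)$ degenerate, and with the largest of $|\alpha|/A$, $|\beta_1|/B$, $|\beta_2|/B$ in $[j-1,j)$. There are $O((jA)^n)$ of these with $\beta_1=\beta_2=0$. Otherwise Lemma \ref{lmm:Degenerate} leaves $O((j^2AB)^m)$ choices for $(\alpha\beta_1,\alpha\beta_2)$. The ideal $\alpha\cf^{-1}$ divides both products, so the divisor bound then leaves $O_\eta((jA)^\eta)$ choices for $\alpha$. Each triple has weight at most $e^{-\pi(j-1)^2}$. Summing over $j\ge1$, we see that the degenerate triples contribute $O_\eta(A^{n+\eta})$.

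For the other triples we shrink first $A$ and then $B$. Put
\[
A_1=B^{2k/(n-2k)}=A^\vartheta,\qquad B_1=A_1^{k/m},\qquad\vartheta=\frac{2k^2}{(n-k)(n-2k)}.
\]
Since $n>3k$ we have $\vartheta<1$, so $A_1\le A$ and $B_1\le B$. We apply Lemma \ref{lmm:Scale}(i) to the lattices $\Gamma_{\beta_1,\beta_2}$ of rank $n-2k$, separate the term $\alpha=0$, and then apply it to the lattices $\Gamma_\alpha$. This bounds the remaining triples by
\begin{align*}
\Bigl(\frac A{A_1}\Bigr)^{n-2k}\sum_{\beta_1,\beta_2}G\Bigl(\frac{\beta_1}B\Bigr)G\Bigl(\frac{\beta_2}B\Bigr)\Theta_{\Gamma_{\beta_1,\beta_2}}(A_1)
&=\Bigl(\frac A{A_1}\Bigr)^{n-2k}\bigl(\Sigma(A_1,B)+O(B^{2n})\bigr)\\
&\le\Bigl(\frac A{A_1}\Bigr)^{n-2k}\Bigl(\frac B{B_1}\Bigr)^{2m}\Sigma(A_1,B_1)+O(A^n).
\end{align*}
As $(B/B_1)^{2m}=(A/A_1)^{2k}$, we have shown that
\[
U(A)\le U(A^\vartheta)+O_\eta(A^\eta).
\]
After $O(\log\log(A+2))$ iterations the argument of $U$ lies in $[1,2]$, where $U\ll1$. Since $\eta$ is arbitrary, the lemma follows.
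\end{proof}

\section{Type II Estimate: The \texorpdfstring{$L^2$}{L2} bound}\label{sec:L2}

We return to the assumptions \eqref{eq:Range} and prove Proposition \ref{prpstn:L2}. For $0\ne\alpha\in\cf$ put
\[
D_R(\alpha)=\frac{B^n}{\det(\cf^{-1})}\sum_{r:\ \qf_r\mid\alpha\cf^{-1}}\int_W\1_{\mf(R)}(r+z)\,G(B\alpha z)\,dz.
\]

\begin{lmm}[Main term and error]\label{lmm:Split}
For $0\ne\alpha\in\cf$ we have
\[
\int_{\mf(R)}\Theta_{\cf^{-1}}(B;\theta\alpha)\,d\theta\le D_R(\alpha)+E_{\Gamma_\alpha}(B).
\]
\end{lmm}

\begin{proof}
Let $\af=\alpha\cf^{-1}$. Then $(\cf^{-1})^*=\alpha\af^*$, so by \eqref{eq:Poisson} the integral equals
\[
\frac{B^n}{\det(\cf^{-1})}\int_{\mf(R)}\sum_{\xi\in\af^*}G\bigl(B\alpha(\theta-\xi)\bigr)\,d\theta.
\]
If $\theta-\xi=z\in W$, then $\xi\in L^\perp\cap\af^*$. Such $\xi$ therefore correspond to the ways of writing $\theta=r+z$ in $\Tt$ with $\qf_r\mid\af$, and they contribute exactly $D_R(\alpha)$. Let $E'_R$ be the contribution of the other $\xi$. All terms are positive, so $E'_R\le E'_{1/2}$. It suffices to show that $E'_{1/2}=E_{\Gamma_\alpha}(B)$.

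Since $\mf(1/2)=\Tt$, \eqref{eq:Inversion} gives $\Theta_{\Gamma_\alpha}(B)=D_{1/2}(\alpha)+E'_{1/2}$, and this identity holds for all $B>0$. Rescaling $z$ shows that $D_{1/2}(\alpha)=C_\alpha B^m$, with $C_\alpha$ independent of $B$. In each term of $E'_{1/2}$, the form $\gamma\mapsto\Tr((\theta-\xi)\gamma)$ is integral and not identically zero on $L\cap\af$, so $|\alpha(\theta-\xi)|\gg_\alpha1$. Hence $E'_{1/2}\to0$ as $B\to\infty$ with $\alpha$ fixed. It follows that $C_\alpha=\lim_{B\to\infty}B^{-m}\Theta_{\Gamma_\alpha}(B)=1/\det\Gamma_\alpha$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prpstn:L2}]
Put $\mathcal X=X^{2m}/A^n=A^nB^{2n}X^{-2k}$. We must show that $J(R)\ll_\epsilon\mathcal X/R$. The term $\alpha=0$ is $O(B^{2n})$, which is $O(\mathcal XX^{-\epsilon})$ because $A^n\ge X^{2k+\epsilon}$. For the other terms we use Lemma \ref{lmm:Split}.

We first treat the errors $E_{\Gamma_\alpha}(B)$. Let $B_0=A^{k/m}$, so that $(B/B_0)^m=B^n/X^k\ge X^\epsilon$ and $(B/B_0)^{2m}A^n=\mathcal X$. By Lemma \ref{lmm:Scale}(ii) and Lemma \ref{lmm:Descent} with $\eta=\epsilon/m$,
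\[
\sum_{\alpha\ne0}G(\alpha/A)E_{\Gamma_\alpha}(B)^2\le4\Bigl(\frac B{B_0}\Bigr)^{2m-2}\Sigma(A,B_0)\ll_\epsilon\mathcal XX^{-\epsilon/m}.
\]
This and the term $\alpha=0$ are acceptable, since $R\le(\log X)^6$.

It remains to bound $\sum_{\alpha\ne0}G(\alpha/A)D_R(\alpha)^2$. We expand the square, with variables $r_1,r_2$ and $z_i=y_i/X$. Let $q$ be the least common multiple of $q_{r_1}$ and $q_{r_2}$, and let $|y|=\max(|y_1|,|y_2|)$. Since $r_1+z_1\in\mf(R)$, we have $\max(q,|y|)>R$. So the sum is
\[
\ll\frac{B^{2n}}{X^{2k}}\sum_{r_1,r_2}\int_{W^2}\1_{\max(q,|y|)>R}\sum_{0\ne\alpha\in\cf(\qf_{r_1}\cap\qf_{r_2})}G\Bigl(\frac\alpha A\Bigr)G\Bigl(\frac{\alpha y_1}A\Bigr)G\Bigl(\frac{\alpha y_2}A\Bigr)\,dy.
\]
The product of the three Gaussians is $G(v\alpha/A)$, where $v\in\KR$ is given by $\sigma v=(1+|\sigma y_1|^2+|\sigma y_2|^2)^{1/2}$. The group generated by $r_1$ and $r_2$ contains a point $r$ of order $q$, and $\qf_{r_1}\cap\qf_{r_2}\subseteq\qf_r$. Lemma \ref{lmm:Frequencies} therefore gives
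\[
N(v)\gg(1+|y|)^{m+1},\qquad N(\qf_{r_1}\cap\qf_{r_2})\gg q^{m+1}.
\]
We bound the sum over $\alpha$ by Lemma \ref{lmm:Ideal}. Each $q$ arises from $O(q^{2k})$ pairs $r_1,r_2$, so
\[
\sum_{\alpha\ne0}G(\alpha/A)D_R(\alpha)^2\ll\mathcal X\sum_{q\ge1}\frac1{q^{m+1-2k}}\int_{W^2}\frac{\1_{\max(q,|y|)>R}}{(1+|y|)^{m+1}}\,dy\ll\frac{\mathcal X}R,
\]
because $W^2$ has dimension $2k$ and $m+1-2k\ge2$.
\end{proof}

This proves Proposition \ref{prpstn:TypeII}, and hence Proposition \ref{prpstn:Comparison} and Theorem \ref{thrm:Main}.

\end{document}
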